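\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of Lipschitz Continuity for Covering Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The data of a cooperative game are rarely known exactly, so the agents' shares should react only mildly to errors in the data. Kumabe and Yoshida showed that, in matching games and minimum spanning tree games, relaxing the core by a constant factor makes a constant Lipschitz constant possible. We ask whether approximation buys stability in optimization games in general, and we show that it does not.

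For set cover games with $n$ agents, the best Lipschitz constant is $\sqrt n$, up to polylogarithmic factors, whether the core ratio may exceed the optimal ratio of the instance by a factor of $2$ or by any polylogarithmic factor. If the total number of agents and sets is $N$, a polylogarithmic factor still requires Lipschitz constant $\exp(\Omega(\sqrt{\log N}/\log\log N))$. Abandoning the core does not help. Nonnegativity, budget balance, and the null player axiom already force Lipschitz constants $n^{\Omega(1)}$ and $\exp((\log N)^{1/3-o(1)})$ in these two settings. The lower bounds are unconditional, and they also hold for fractional set cover games, whose cores are never empty.

The method extends from allocations to algorithms. We prove that no randomized algorithm for weighted set cover, whatever its running time, has both approximation ratio and Lipschitz constant polylogarithmic in the input size.
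\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

When several agents buy a service together, they have to agree on how to divide its cost. In an \emph{optimization game}~\cite{DIN99}, the cost of serving a coalition is the optimal value of an optimization problem. The following is a standard example.
\begin{description}
\item[Set cover:] Several towns want to be served by fire stations. Each candidate site has a construction cost and can serve a known set of towns. The towns build a cheapest collection of stations that serves all of them. What should each town pay?
\end{description}
The construction costs are estimates, and they may come from interested parties. A rule for dividing the bill is hard to defend if revising one estimate by a dollar moves thousands of dollars between towns.

Kumabe and Yoshida~\cite{KY24} made this requirement precise. A map $\A$ from weight vectors to allocations is \emph{$L$-Lipschitz} if
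\[
\|\A(w)-\A(w')\|_1\le L\|w-w'\|_1\qquad\text{for all }w,w',
\]
and its \emph{Lipschitz constant} is the least such $L$. They observed that selecting from the exact core can force $L=\Omega(n)$ for $n$ agents, and then showed that approximation removes the obstacle in two classical games. They obtained a $(\frac12-\epsilon)$-core allocation with $L=O(\epsilon^{-1})$ for the matching game, and a $4$-core allocation with $L=O(1)$ for the minimum spanning tree game.

Both constructions are specific to their games, which leaves a basic question. \emph{Can one always obtain a small Lipschitz constant by relaxing the core moderately?} We answer it by studying the following class.

\begin{definition}[Set cover game~\cite{DIN99,JM07}]
A \emph{set system} $(V,E)$ consists of a set $V$ of $n$ agents and an indexed family $E$ of $m$ subsets of $V$ whose union is $V$. Its \emph{size} is $n+m$. For $w\in\R_{\ge0}^E$ and $S\subseteq V$, let $\nu(S,w)$ be the minimum weight of a subfamily of $E$ that covers $S$. A \emph{rule} on $(V,E)$ is a map $\A\colon\R_{\ge0}^E\to\R_{\ge0}^V$ such that $\|\A(w)\|_1=\nu(V,w)$ for every $w$.
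\end{definition}

Every monotone subadditive cost game is a set cover game, with one set for each coalition. A rule may depend on $(V,E)$ arbitrarily and need not be efficiently computable. A randomized rule can be replaced by its expectation.

\subsubsection{Approximate Core.}

Write $y(S)=\sum_{v\in S}y_v$. An allocation $y$ of the cost $\nu(V,w)$ is in the \emph{$\beta$-core} if $y(S)\le\beta\nu(S,w)$ for all $S\subseteq V$~\cite{FK93}. Let $\tau(w)$ be the minimum weight of a fractional cover of $V$. For $\tau(w)>0$, it is well known that the best attainable $\beta$ is
\[
\beta^*(w)=\frac{\nu(V,w)}{\tau(w)}\le1+\ln n;
\]
see Section~\ref{sec:basic}. To separate the cost of stability from the emptiness of the core, we compare a rule with this benchmark.

\begin{definition}
A rule $\A$ has \emph{loss} $\alpha$ if $\A(w)$ is in the $(\alpha\beta^*(w))$-core whenever $\tau(w)>0$.
\end{definition}

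A rule that always returns an $\alpha$-core allocation has loss $\alpha$, so our lower bounds apply to such rules in particular. The first two theorems bound the Lipschitz constant in terms of the number of agents.

\begin{theorem}\label{thm:upper}
Let $\epsilon\in(0,1]$. Every set system with $n\ge2$ agents has a rule with loss $1+\epsilon$ and Lipschitz constant $O(\epsilon^{-1}\sqrt n\log^{3/2}n)$.
\end{theorem}

\begin{theorem}\label{thm:agents}
There is a constant $C$ such that, for all $n$ and $\alpha\ge2$, there is a set system with $n$ agents on which every rule with loss $\alpha$ has Lipschitz constant at least $\sqrt n/\alpha^{C}$.
\end{theorem}

Thus the optimal Lipschitz constant is $n^{1/2\pm o(1)}$ throughout the range $2\le\alpha\le n^{o(1)}$. In this range, relaxing the core further gains almost nothing.

The set system of Theorem~\ref{thm:agents} has exponentially many sets. Our main result is that the obstruction survives when all sets are counted in the input size.

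\begin{theorem}\label{thm:size}
There is a constant $c>0$ such that, for all $N\ge16$ and $\alpha\ge2$, there is a set system of size at most $N$ on which every rule with loss $\alpha$ has Lipschitz constant at least
\[
c\cdot\exp\left(c\sqrt{\frac{\log N}{\log\alpha\,\log\log N}}\right).
\]
\end{theorem}

For loss close to $1$, very sparse set systems are already hard.

\begin{theorem}\label{thm:small}
For every sufficiently small $\epsilon>0$, there is a set system with $n=\exp(\Theta(\epsilon^{-1}/\log\epsilon^{-1}))$ agents on which every rule with loss $1+\epsilon$ has Lipschitz constant $\Omega(\sqrt{n/\log n})$. Each of its sets has at most four agents, and each agent is in at most four sets.
\end{theorem}

Here $\epsilon^{-1}=\Theta(\log n\log\log n)$, so Theorem~\ref{thm:upper} is tight up to polylogarithmic factors on these instances of linear size.

\subsubsection{Null Players.}

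One might hope to regain stability by replacing the core with another solution concept. The \emph{null player axiom}~\cite{Sha53} says that an agent who adds nothing to the cost of any coalition pays nothing. In a set cover game, these are exactly the agents that lie in a set of weight zero. The Shapley value satisfies the axiom, and so does every rule with finite loss.

\begin{theorem}\label{thm:null}
For all sufficiently large $n$ and $N$, the following hold.
\begin{enumerate}
\item[(i)] On some set system with $n$ agents, every rule satisfying the null player axiom has Lipschitz constant $n^{\Omega(1)}$.
\item[(ii)] On some set system of size at most $N$, every such rule has Lipschitz constant $\exp\left(\Omega\left((\log N/\log\log N)^{1/3}\right)\right)$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:upper}--\ref{thm:null} hold with the same proofs for the \emph{fractional} set cover game, in which coalitions may use fractional covers. That game always has a nonempty core, and loss $\alpha$ means membership in the $\alpha$-core. The lower bounds also pass to non-metric facility location games and directed Steiner tree games. For the latter, join the root to a Steiner vertex for each set $e$ by an arc of weight $w_e$, and join that vertex to the agents of $e$ by arcs of weight zero.

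\subsubsection{Set Cover Algorithms.}

The towns may also want the choice of stations to be stable. Following~\cite{KY23,KY25}, represent a cover $X\subseteq E$ by the vector $\sum_{e\in X}w_e\bm1_e$. A randomized algorithm is \emph{$L$-Lipschitz} if, for all $w$ and $w'$, its outputs can be coupled so that these vectors have expected $\ell_1$ distance at most $L\|w-w'\|_1$. It is an \emph{$\alpha$-approximation} if it always outputs a cover and the expected weight is at most $\alpha\nu(V,w)$.

Kumabe and Yoshida~\cite{KY25} gave a $4$-Lipschitz $2$-approximation for vertex cover. For set cover, their $O(\log n)$-approximation has the much larger Lipschitz constant $O(\sqrt{\min\{n,m\}\log m}\,\log n)$. We show that this cannot be made polylogarithmic.

\begin{theorem}\label{thm:cover}
There are constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item[(i)] For all $n$ and $\alpha\ge2$, there is a set system with $n$ elements on which every $\alpha$-approximation algorithm has Lipschitz constant at least $n/\alpha^C$.
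\item[(ii)] Let $N$ be sufficiently large and $\log N\le\alpha\le\exp(c(\log N)^{1/3}/\log\log N)$. There is a set system of size at most $N$ on which every $\alpha$-approximation algorithm has Lipschitz constant at least $\exp\bigl(c\sqrt{\log N/(\log\alpha\,\log\log N)}\bigr)$.
\end{enumerate}
\end{theorem}

In (i) we have $m=2^{O(n)}$, so on these instances the upper bound of~\cite{KY25} is tight up to a factor polylogarithmic in $n$.

Our bounds in terms of $N$ are not matched by upper bounds. We do not know whether Lipschitz constant $N^{o(1)}$ is possible with loss, or approximation ratio, $N^{o(1)}$. Also, Theorem~\ref{thm:upper} makes no claim about running time; computing $\nu(V,w)$ is already $\mathsf{NP}$-hard.

\subsubsection{Proof Ideas.}

The usual way to prove instability is to find two nearby inputs whose acceptable outputs are far apart. That approach fails here, because the set of near-optimal dual solutions is itself Lipschitz in $w$ (Lemma~\ref{lem:hausdorff}). The difficulty lies in making consistent choices for many inputs at once.

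We therefore use a cube of weight vectors $w_x$, $x\in\{\pm1\}^d$, in which flipping a bit changes the weights by about a $1/d$ fraction of the total cost. We arrange that every acceptable allocation is correlated with the normalized Hadamard transform of $x$. Each entry of the transform depends on each bit only to the extent $1/\sqrt d$. Such a correlation is possible only if a typical flip moves about a $1/\sqrt d$ fraction of the total cost.

Exponentially many sets can enforce the correlation directly. To use few sets, we write the butterfly circuit for the transform as a packing program. Because the circuit is orthogonal, the same signal yields both a packing and a fractional cover, and the cover certifies the correlation. A rule can ignore one layer of the circuit at a small loss, so this alone proves only Theorem~\ref{thm:small}. We amplify the loss by a product construction. The bits enter the product only through a few \emph{switch sets}, which keeps a flip cheap.

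\subsection{Related Work}

\subsubsection{Optimization Games.}
Deng, Ibaraki, and Nagamochi~\cite{DIN99} related the cores of packing and covering games to linear programming duality. The approximate core is due to Faigle and Kern~\cite{FK93}; see Jain and Mahdian~\cite{JM07} for its connection with integrality gaps. Immorlica, Mahdian, and Mirrokni~\cite{IMM08} used random instances to prove limits on cross-monotonic cost sharing in covering games. Cross-monotonicity concerns changes in the set of agents, whereas our agents are fixed. The closest work to ours is~\cite{KY24}, whose lower bounds concern the exact core and the Shapley value of matching games. Our rescaling step in Section~\ref{sec:upper} follows that paper.

\subsubsection{Lipschitz Continuity and Sensitivity of Algorithms.}
Lipschitz continuous graph algorithms were introduced in~\cite{KY23}. Covering problems were treated in~\cite{KY25}, which also proves a linear lower bound for exact vertex cover. Liu, Velegkas, Yoshida, and Zhou~\cite{LVYZ24} analyzed regularized linear programs under a pointwise notion of Lipschitz continuity, and obtained a tight bound for minimum $S$-$T$ cut.

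For unweighted inputs, Fleming and Yoshida~\cite{FY26} derived polynomial sensitivity lower bounds from PCP constructions. Fleming, Hopkins, and Yoshida~\cite{FHY26} extended these to $\log^{b}n$-approximation of set cover, for some constant $b\in(0,1)$, and to $(1-\epsilon)\ln\Delta$-approximation of dominating set with maximum degree $\Delta$. These ratios are below the ones guaranteed by rounding the linear program. Theorem~\ref{thm:cover}(ii) gives a smaller bound in a different perturbation model, but it holds far above that threshold, because the instability is in the linear program itself. It does not imply a sensitivity bound for unweighted inputs.

\subsubsection{Techniques.}
The Steiner point is a classical Lipschitz selection from convex sets~\cite{PY95,BL00}, and Theorem~\ref{thm:upper} is an application of it. Averaging over a cube, and exploiting the gap between $1/d$ and $1/\sqrt d$, is a standard method in lower bounds for Lipschitz extension~\cite{JL84,NR17}; it suggested our approach. That fractional covering numbers multiply under products is classical~\cite{Lov75}. The bound of Theorem~\ref{thm:size} resembles the exponential of the locality lower bound of Kuhn, Moscibroda, and Wattenhofer~\cite{KMW16}, but our rules see the whole input and we do not use their construction.

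\subsection{Organization}
Section~\ref{sec:basic} collects the tools used throughout. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:agents} proves the lower bounds for games in terms of $n$, and Section~\ref{sec:size} proves those for set systems of small size. Section~\ref{sec:cover} adapts both constructions to prove Theorem~\ref{thm:cover}.

\section{Basic Facts}\label{sec:basic}

We write $\log$ for the logarithm to base two. For a real number $t$, let $\bar t=\max\{-1,\min\{1,t\}\}$ be its \emph{clipped} value. Vectors are clipped entrywise. Clipping is odd and $1$-Lipschitz.

A \emph{packing} for $w$ is a vector $y\in\R_{\ge0}^V$ with $y(e)\le w_e$ for all $e\in E$. A vector $z\in\R_{\ge0}^E$ has \emph{weight} $\sum_ez_ew_e$ and gives $v$ the \emph{coverage} $\sum_{e\ni v}z_e$. It is a \emph{fractional cover} if every coverage is at least $1$. By duality, $\tau(w)$ is the maximum of $\|y\|_1$ over packings. The analysis of the greedy algorithm~\cite{Chv79} gives
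\begin{equation}\label{eq:gap}
\tau(w)\le\nu(V,w)\le(1+\ln n)\,\tau(w).
\end{equation}
A nonnegative allocation $y$ is in the $\beta$-core if and only if $y/\beta$ is a packing. One direction follows from $\nu(e,w)\le w_e$, and the other by summing over an optimal cover of $S$. This gives the formula for $\beta^*(w)$. It also shows that $\A$ has loss $\alpha$ exactly when the probability vector $P(w)=\A(w)/\nu(V,w)$ satisfies
\begin{equation}\label{eq:loss}
P(w)(e)\le\frac{\alpha w_e}{\tau(w)}\qquad(e\in E)
\end{equation}
whenever $\tau(w)>0$. For nonzero vectors $y$ and $y'$, the triangle inequality gives
\begin{equation}\label{eq:normalize}
\left\|\frac{y}{\|y\|_1}-\frac{y'}{\|y'\|_1}\right\|_1\le\frac{2\|y-y'\|_1}{\|y\|_1}.
\end{equation}
Hence, if $\A$ is $L$-Lipschitz and $\tau(w),\tau(w')>0$, then
\begin{equation}\label{eq:lip}
\|P(w)-P(w')\|_1\le\frac{2L\|w-w'\|_1}{\tau(w)}.
\end{equation}

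The next lemma reduces the null player axiom to the approximate core.

\begin{lemma}\label{lem:null}
An $L$-Lipschitz rule satisfying the null player axiom has loss $L$.
\end{lemma}
\begin{proof}
Let $w'$ be $w$ with the weight of $e$ set to zero. Then $\A(w')(e)=0$, and so $\A(w)(e)\le Lw_e$. Since $\nu(V,w)\ge\tau(w)$, this gives \eqref{eq:loss} with $\alpha=L$.
\end{proof}

The remaining two lemmas are elementary, and their proofs are in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:repair}
For every $y\in\R_{\ge0}^V$ and every $w$, there is a packing $y'\le y$ for $w$ with $\|y-y'\|_1\le\sum_{e}\max\{0,y(e)-w_e\}$. In particular, $|\tau(w)-\tau(w')|\le\|w-w'\|_1$.
\end{lemma}

For $x\in\{\pm1\}^D$, let $x^{\oplus a}$ be $x$ with coordinate $a$ negated.

\begin{lemma}\label{lem:cov}
Let $F,G\colon\{\pm1\}^D\to\R^r$, and suppose that $\|G(x)-G(x^{\oplus a})\|_\infty\le b$ for all $x$ and $a$. For uniformly random $x$, we have
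\[
\E\langle F,G\rangle-\langle\E F,\E G\rangle\le\frac b4\sum_{a=1}^D\E\|F(x)-F(x^{\oplus a})\|_1.
\]
\end{lemma}

We also use Hoeffding's inequality~\cite{Hoe63}: if independent random variables lie in intervals of lengths $r_i$, their sum exceeds its mean by $t$ or more with probability at most $\exp(-2t^2/\sum_ir_i^2)$.

\section{A Rule for All Set Cover Games}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper}. Let $\xi=\epsilon/2$, and let $K(w)$ be the nonempty polytope of packings $y$ for $w$ with $\|y\|_1\ge(1-\xi)\tau(w)$. Let $g$ be a standard Gaussian vector in $\R^V$. Almost surely, $\langle g,y\rangle$ has a unique maximizer over $K(w)$. Define
\[
s(w)=\E\Bigl[\mathop{\mathrm{argmax}}_{y\in K(w)}\langle g,y\rangle\Bigr],
\qquad
\A(w)=\frac{\nu(V,w)}{\|s(w)\|_1}\,s(w),
\]
with $\A(w)=0$ if $\tau(w)=0$. The vector $s(w)$ is the Steiner point of $K(w)$.

\subsection{Core Approximability}

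\begin{lemma}\label{lem:upper-core}
The rule $\A$ has loss $1+\epsilon$.
\end{lemma}
\begin{proof}
By convexity, $s(w)\in K(w)$. Thus $P(w)(e)\le w_e/((1-\xi)\tau(w))$, and $1/(1-\xi)\le1+\epsilon$.
\end{proof}

\subsection{Lipschitz Continuity}

Fix $w$ and $w'$, and let $\Delta=\|w-w'\|_1$.

\begin{lemma}\label{lem:hausdorff}
Every $y\in K(w)$ is within $\ell_1$ distance $5\Delta/\xi$ of $K(w')$.
\end{lemma}
\begin{proof}
Write $\tau'=\tau(w')$. Lemma~\ref{lem:repair} gives a packing $y'$ for $w'$ with $\|y-y'\|_1\le\Delta$ and $\|y'\|_1\ge(1-\xi)\tau'-2\Delta$. Let $y^*$ be an optimal packing for $w'$. Put $t=\min\{1,2\Delta/(\xi\tau')\}$, with $t=1$ if $\tau'=0$, and let $y''=(1-t)y'+ty^*$. If $t=1$, then $y''=y^*$. Otherwise,
\[
\|y''\|_1\ge(1-\xi)\tau'-2\Delta+t\xi\tau'=(1-\xi)\tau'.
\]
In both cases $y''\in K(w')$, and $\|y''-y'\|_1\le2t\tau'\le4\Delta/\xi$.
\end{proof}

\begin{lemma}\label{lem:steiner}
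We have $\|s(w)-s(w')\|_1=O(\epsilon^{-1}\sqrt{n\log n})\cdot\Delta$.
\end{lemma}
\begin{proof}
Let $h_w(g)=\max_{y\in K(w)}\langle g,y\rangle$. This function is Lipschitz in $g$, and its gradient is the maximizer almost everywhere. Gaussian integration by parts gives $s(w)=\E[g\,h_w(g)]$. Applying Lemma~\ref{lem:hausdorff} in both directions, we get $|h_w(g)-h_{w'}(g)|\le5\Delta\|g\|_\infty/\xi$. Hence, for every $\chi\in\{\pm1\}^V$, the Cauchy--Schwarz inequality gives
\[
\langle\chi,s(w)-s(w')\rangle\le\frac{5\Delta}{\xi}\E\bigl[|\langle\chi,g\rangle|\,\|g\|_\infty\bigr]\le\frac{5\Delta}{\xi}\sqrt{n\E\|g\|_\infty^2}.
\]
The lemma follows from $\E\|g\|_\infty^2=O(\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The loss is bounded by Lemma~\ref{lem:upper-core}. We have $|\nu(V,w)-\nu(V,w')|\le\Delta$, which proves the Lipschitz bound if $\tau(w)$ or $\tau(w')$ is zero. Otherwise, \eqref{eq:gap} and \eqref{eq:normalize} give
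\[
\|\A(w)-\A(w')\|_1\le\frac{2\nu(V,w)}{\|s(w)\|_1}\|s(w)-s(w')\|_1+\Delta\le4(1+\ln n)\|s(w)-s(w')\|_1+\Delta.
\]
Now apply Lemma~\ref{lem:steiner}.
\end{proof}

\section{Games with Many Sets}\label{sec:agents}

In this section, we prove Theorems~\ref{thm:agents} and~\ref{thm:null}(i). Given $n$ and $\alpha\ge2$, put
\[
\eta=2^{-10},\qquad T=\lceil\eta^{-1}\ln(128\alpha)\rceil,\qquad\kappa=e^{-\eta T}\le\frac1{128\alpha}.
\]
Both $4^T$ and $1/\kappa$ are $\alpha^{O(1)}$. Let $d$ be the largest power of two with $d\le n\kappa^2/(2\cdot16^T)$. It exists once $n$ exceeds a fixed power of $\alpha$, and then $d\ge n/\alpha^{O(1)}$.

\subsection{Construction}\label{sec:agents-construction}

Let $H$ be a $d\times d$ Hadamard matrix. For $x\in\{\pm1\}^d$, put $\theta_x=Hx/\sqrt d$ and $q(x)=\|\bar\theta_x\|_2^2/d\in[0,1]$. For uniform $x$, each entry of $\theta_x$ has second moment $1$ and fourth moment at most $3$. Since $\bar t^{\,2}\ge t^2-t^4/4$, we obtain
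\begin{equation}\label{eq:q}
\E q(x)\ge\frac14.
\end{equation}

A \emph{literal} is a pair $(a,s)\in[d]\times\{\pm1\}$. It is \emph{true} for $x$ if $s=x_a$, and \emph{false} otherwise. A \emph{type} $\omega$ consists of $T$ literals $(a_i,s_i)$ and $T$ further pairs $(u_i,t_i)\in[d]\times\{\pm1\}$. Define
\[
p_x(\omega)=\prod_{i=1}^T(1+s_ix_{a_i})\bigl(1+t_i\bar\theta_x(u_i)\bigr)\in[0,4^T],
\qquad
G_\omega(x)=\frac1T\sum_{i=1}^Tt_i\bar\theta_x(u_i)\in[-1,1].
\]
The function $p_x$ is the density of a distribution $\mu_x$ with respect to the uniform distribution on types. Under $\mu_x$, the $2T$ pairs are independent, each literal is a uniformly random true literal, each $u_i$ is uniform, and $\E[t_i\mid u_i]=\bar\theta_x(u_i)$. Let
\[
R_x=\{\omega:\text{all literals of $\omega$ are true for $x$}\},\qquad
S_x=\{\omega\in R_x:G_\omega(x)<q(x)-\tfrac18\}.
\]
Call $x$ and $x'$ \emph{far} if they differ in at least $\eta d$ coordinates, and \emph{near} otherwise.

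\begin{lemma}\label{lem:types}
If $x$ and $x'$ are far, then $\mu_x(R_{x'})\le\kappa$. For all $x$ and $x'$, we have $\mu_x(S_{x'})\le\kappa$.
\end{lemma}
\begin{proof}
For far pairs, $\mu_x(S_{x'})\le\mu_x(R_{x'})\le(1-\eta)^T\le\kappa$. For near pairs, $\|\bar\theta_x-\bar\theta_{x'}\|_2\le\|x-x'\|_2\le2\sqrt{\eta d}$. The mean of $G_\omega(x')$ under $\mu_x$ is therefore
\[
\frac{\langle\bar\theta_x,\bar\theta_{x'}\rangle}{d}\ge q(x')-2\sqrt\eta=q(x')-\frac1{16}.
\]
Hoeffding's inequality gives $\mu_x(S_{x'})\le e^{-T/512}\le\kappa$.
\end{proof}

Give each of the $n$ agents $v$ a type $\omega_v$, and let $y_x(v)=p_x(\omega_v)/n$. We identify a set of types with the set of agents having those types.

\begin{lemma}\label{lem:sample}
The types can be chosen so that $\|y_x\|_1\ge1/2$ and $y_x(S_{x'})\le2\kappa$ for all $x,x'$, and $y_x(R_{x'})\le2\kappa$ for all far pairs $x,x'$.
\end{lemma}
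\begin{proof}
Choose the types independently and uniformly. For a set $S$ of types, $y_x(S)$ is an average of $n$ independent variables in $[0,4^T]$ with mean $\mu_x(S)$. By Lemma~\ref{lem:types} and Hoeffding's inequality, each requirement fails with probability at most $\exp(-2n\kappa^2/16^T)\le e^{-4d}$. There are at most $3\cdot4^d<e^{4d}$ requirements.
\end{proof}

Fix such a choice. The family $E$ consists of the sets $S_{x'}$ for all $x'$ and, for each literal $(a,s)$, the \emph{switch set} $Q_{a,s}$ of agents having $(a,s)$ among their literals. Define
\begin{equation}\label{eq:weights1}
w_x(S_{x'})=2\kappa,\qquad
w_x(Q_{a,s})=\begin{cases}4^T|Q_{a,s}|/n&\text{if }s=x_a,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $y_x$ is a packing for $w_x$, so $\tau(w_x)\ge1/2$. Each agent is in at most $T$ switch sets, and hence
\begin{equation}\label{eq:flips}
\sum_{a=1}^d\|w_x-w_{x^{\oplus a}}\|_1\le T4^T.
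\end{equation}

\subsection{Proofs of Theorems~\ref{thm:agents} and~\ref{thm:null}(i)}

\begin{proof}[Proof of Theorem~\ref{thm:agents}]
On the set system $E=\{V\}$, every rule has Lipschitz constant at least $1$. We may thus assume $n>\alpha^{2C}$, so that the construction above exists if $C$ is large.

Consider an $L$-Lipschitz rule with loss $\alpha$. Let $F(x)=P(w_x)$ and $G(x)=(G_{\omega_v}(x))_{v\in V}$. By \eqref{eq:loss}, $F(x)$ vanishes on the switch sets of weight zero, so it is supported on $R_x$. Its mass on $S_x$ is at most $4\alpha\kappa\le1/32$. Therefore
\[
\langle F(x),G(x)\rangle\ge q(x)-\frac18-2\cdot\frac1{32},
\]
and \eqref{eq:q} gives $\E\langle F,G\rangle\ge1/16$.

The function $G$ is odd, so $\E G=0$. Flipping a bit changes each entry of $G$ by at most $2/\sqrt d$. Lemma~\ref{lem:cov}, together with \eqref{eq:lip} and \eqref{eq:flips}, now yields
\[
\frac1{16}\le\frac1{2\sqrt d}\cdot4L\cdot T4^T.
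\]
Thus $L\ge\sqrt d/(32T4^T)\ge\sqrt n/\alpha^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}(i)]
Apply Theorem~\ref{thm:agents} with $\alpha=n^{1/(2C+2)}$. Suppose a rule satisfies the null player axiom and has Lipschitz constant $L<\alpha$. By Lemma~\ref{lem:null}, it has loss $\alpha$. Then $L\ge\sqrt n/\alpha^C=\alpha$, a contradiction.
\end{proof}

\section{Games of Small Size}\label{sec:size}

In this section, we prove Theorems~\ref{thm:size}, \ref{thm:small}, and~\ref{thm:null}(ii). The notation is independent of Section~\ref{sec:agents}. Fix an integer $k\ge768$, and let $\ell<k$ be the integer with $8\ln k\le4^\ell<32\ln k$. Put
\[
d=4^k,\qquad\sigma^2=4^{-\ell},\qquad d_0=\sigma^2d,\qquad M=2(d_0+kd),\qquad\delta=\frac{d_0}{M}=\Theta\left(\frac1{k\log k}\right).
\]

\subsection{The Butterfly Gadget}

We index $\R^d$ by $\{0,1\}^{2k}$. For $i\in[2k]$, let $A_i$ act as $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on the $i$th bit and as the identity on the others. Each $A_i$ is symmetric, its square is twice the identity, and each of its rows has two nonzero entries, both in $\{\pm1\}$.

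Let $I$ be the set of the $d_0$ strings whose first $2\ell$ bits are zero. Given $x\in\{\pm1\}^I$, let $\theta_0\in\R^d$ be $x$ extended by zeros. For $j\in[k]$, define
\[
\varphi_j=A_{2j-1}\theta_{j-1},\qquad\theta_j=\tfrac12A_{2j}\varphi_j.
\]
These vectors satisfy
\begin{equation}\label{eq:signal}
A_{2j-1}\theta_{j-1}=A_{2j}\theta_j,\qquad A_{2j-1}\varphi_j=2\theta_{j-1},\qquad A_{2j}\varphi_j=2\theta_j.
\end{equation}
Let $\theta=(x,\theta_1,\dots,\theta_k)$ and $\varphi=(\varphi_1,\dots,\varphi_k)$. We call the $d_0+kd$ coordinates of $\theta$ \emph{wires}. Those of $x$ are \emph{input} wires, those of $\theta_k$ are \emph{output} wires, and the others are \emph{inner} wires. We use only $d_0$ inputs so that the signal rarely leaves $[-1,1]$. Expectations below are over uniform $x$.

\begin{lemma}\label{lem:signal}
Each entry of $\theta_k$ is a linear form in $x$ with all coefficients $\pm2^{-k}$, and $\|\theta_k\|_2^2=d_0$. Moreover, $\E\|\theta-\bar\theta\|_1\le4d_0/k$ and $\E\|\varphi-\bar\varphi\|_1\le4d_0/k$.
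\end{lemma}
\begin{proof}
We have $\theta_j=2^{-j}A_{2j}\cdots A_1\theta_0$ and $\varphi_j=2^{1-j}A_{2j-1}\cdots A_1\theta_0$. The entry of $A_i\cdots A_1\theta_0$ at $u$ is a signed sum of the $x_a$ over those $a\in I$ that agree with $u$ after the $i$th bit. There is at most one such $a$ if $i\le2\ell$, and there are exactly $2^{i-2\ell}$ otherwise. This proves the claim about the coefficients. The norm identity holds because each $A_i/\sqrt2$ is orthogonal.

For $j\le\ell$, the entries of $\theta_j$ and $\varphi_j$ lie in $[-1,1]$. For $j>\ell$, each entry $Z$ is a linear form whose squared coefficients sum to at most $2\sigma^2$. Hoeffding's inequality gives
\[
\E|Z-\bar Z|=\int_1^\infty\Pr[|Z|>t]\,\mathrm dt\le\int_1^\infty2t\,e^{-t^2/(4\sigma^2)}\,\mathrm dt=4\sigma^2e^{-1/(4\sigma^2)}\le\frac{4\sigma^2}{k^2}.
\]
Each of $\theta$ and $\varphi$ has at most $kd$ such entries.
\end{proof}

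Let $B$ be the matrix of the linear map
\[
(f_0,f_1,\dots,f_k)\longmapsto(A_{2j-1}f_{j-1}-A_{2j}f_j)_{j\in[k]},
\]
where $f_0\in\R^I$ is extended by zeros. Its columns are indexed by wires, it has $kd$ rows, and its entries are in $\{0,\pm1\}$. Each row has between two and four nonzero entries. The number $c_u$ of nonzero entries in column $u$ is $4$ for inner wires and $2$ for the others. By \eqref{eq:signal},
\begin{equation}\label{eq:B}
B\theta=0,\qquad B^{\top}\varphi=(2x,0,\dots,0,-2\theta_k).
\end{equation}

We turn $B$ into a set system. A \emph{point} is a pair $(u,s)$ of a wire and a sign, and $U$ is the set of all $M$ points. A point is input, inner, or output according to its wire. An input point $(a,s)$ is \emph{false} for $x$ if $s\ne x_a$. For each row $\rho$ and sign $t$, define the \emph{row set}
\[
R_{\rho,t}=\{(u,s)\in U:sB_{\rho u}=t\}.
\]
\emph{Every set on $U$ that we use has weight equal to its cardinality.} Finally, let $g_x(u,s)=s\bar\theta(u)$ for output points, and let $g_x$ be zero on the other points.

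\begin{lemma}\label{lem:packing}
For every $x$, there is a packing $y_x\in[0,2]^U$ for the row sets that vanishes on false points and satisfies $y_x(p)\le1+g_x(p)$ at output points $p$. Moreover, $\|y_x\|_1\le M$ and $\E\|y_x\|_1\ge M-d_0/16$.
\end{lemma}
\begin{proof}
Start from $y(u,s)=1+s\bar\theta(u)$. This vector has the stated pointwise properties, and $\|y\|_1=M$. We have $y(R_{\rho,t})=|R_{\rho,t}|+t(B\bar\theta)_\rho$. By \eqref{eq:B}, the total excess over the weights is
\[
\|B\bar\theta\|_1=\|B(\bar\theta-\theta)\|_1\le4\|\theta-\bar\theta\|_1.
\]
Its expectation is at most $16d_0/k\le d_0/16$. Let $y_x\le y$ be given by Lemma~\ref{lem:repair}.
\end{proof}

\begin{lemma}\label{lem:covering}
For every $x$, there is a nonnegative vector $z_x$ on the row sets that gives coverage at least $(1-g_x(p))/2$ to each output point $p$, and coverage at least $1$ to every other point that is not false. Its expected weight is at most $M-d-15d_0/16$.
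\end{lemma}
\begin{proof}
Start from $z(R_{\rho,t})=(1+t\bar\varphi(\rho))/4$. Its weight is half the number of nonzero entries of $B$, namely
\[
\tfrac12\bigl(2d_0+4(k-1)d+2d\bigr)=M-d-d_0.
\]
The coverage of $(u,s)$ is $(c_u+s(B^\top\bar\varphi)_u)/4$. With $\varphi$ in place of $\bar\varphi$, this expression would, by \eqref{eq:B}, equal $1$ at inner points and at input points that are not false, and $(1-s\theta(u))/2$ at output points. Hence the total shortfall from the required coverages is at most
\[
\tfrac12\|B^\top(\varphi-\bar\varphi)\|_1+\|\theta-\bar\theta\|_1\le2\|\varphi-\bar\varphi\|_1+\|\theta-\bar\theta\|_1.
\]
Every point lies in a row set, whose weight is at most $4$. By Lemma~\ref{lem:signal}, increasing $z$ to remove the shortfall adds expected weight at most $48d_0/k\le d_0/16$.
\end{proof}

\subsection{The Product Construction}\label{sec:product}

The \emph{base sets} are the row sets together with the pair $\{(u,+1),(u,-1)\}$ for each output wire $u$. Fix an integer $T\ge1$, and put $\gamma=\delta T$. The set of agents is $V=U^T$. The weight vectors $w_{\bm x}$ are indexed by $\bm x=(x^1,\dots,x^T)\in(\{\pm1\}^I)^T$, a cube of dimension $Td_0$. There are two kinds of sets.
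\begin{itemize}
\item For base sets $R_1,\dots,R_T$, the \emph{product set} $R_1\times\dots\times R_T$ has weight $\prod_i|R_i|$.
\item For $i\in[T]$ and an input point $(a,s)$, the \emph{switch set} $\{v\in V:v_i=(a,s)\}$ has weight $2M^{T-1}$ if $s=x^i_a$, and weight zero otherwise.
\end{itemize}
The numbers of agents, product sets, and switch sets are each at most $(3kd)^T$. Hence the size is at most $8^{kT}$. Flipping one bit of $\bm x$ changes the weights of only two switch sets. Summing over all $Td_0$ bits $a$, we get
\begin{equation}\label{eq:flips2}
\sum_a\|w_{\bm x}-w_{\bm x^{\oplus a}}\|_1=Td_0\cdot4M^{T-1}=4\gamma M^T.
\end{equation}

\subsection{Core Approximability}

We show that small loss forces the allocation to be correlated with the vector $G(\bm x)\in\R^V$ given by
\[
G_v(\bm x)=\sum_{i=1}^Tg_{x^i}(v_i).
\]
We first prepare the two certificates for a single coordinate.

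\begin{lemma}\label{lem:base}
For every $x\in\{\pm1\}^I$, there are
\begin{itemize}
\item a packing $y'_x\in[0,2]^U$ for the base sets that vanishes on false points and has total mass $\val(x)\in[(1-2\delta)M,M]$, and
\item a nonnegative vector $z'_x$ on the base sets, of weight $\cost(x)$, that gives coverage at least $e^{-g_x(p)/2}$ to every point $p$ that is not false,
\end{itemize}
such that $\E\ln(\val(x)/\cost(x))\ge\delta/4$.
\end{lemma}
\begin{proof}
The vector $y_x$ of Lemma~\ref{lem:packing} has mass at most $2$ on each output pair, so it is a packing for the base sets. So is the indicator vector of the non-input points, whose mass is $(1-2\delta)M$. Let $y'_x$ be the one with larger mass. Since $\ln(1-t)\ge-2t$ for $t\in[0,1/2]$,
\[
\E\ln\frac{\val(x)}M\ge-2\E\left[1-\frac{\val(x)}M\right]\ge-\frac\delta8.
\]

Extend $z_x$ to $z'_x$ by giving the pair of each output wire $u$ the value $1/2+\bar\theta(u)^2/4$. For an output point $p$, put $\zeta=-g_x(p)/2\in[-1/2,1/2]$. Its coverage is at least $1+\zeta+\zeta^2\ge e^\zeta$. The other points have $g_x(p)=0$ and are handled by Lemma~\ref{lem:covering}. The pairs add weight $d+\|\bar\theta_k\|_2^2/2\le d+d_0/2$, so $\E\cost(x)\le M-7d_0/16$. Since $\ln t\le t-1$, we get $\E\ln(\cost(x)/M)\le-7\delta/16$. Finally, $7/16-1/8\ge1/4$.
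\end{proof}

\begin{lemma}\label{lem:tau}
We have $\tau(w_{\bm x})\ge\prod_i\val(x^i)\ge e^{-4\gamma}M^T$.
\end{lemma}
\begin{proof}
Let $Y(v)=\prod_iy'_{x^i}(v_i)$. On a product set, its mass is $\prod_iy'_{x^i}(R_i)\le\prod_i|R_i|$. On a switch set, its mass is at most $2M^{T-1}$, and it is zero if the defining point is false. Hence $Y$ is a packing for $w_{\bm x}$. The second inequality follows from $1-2\delta\ge e^{-4\delta}$.
\end{proof}

\begin{lemma}\label{lem:correlation}
If a rule has loss $e^{\gamma/8}$, then $\E\langle P(w_{\bm x}),G(\bm x)\rangle\ge\gamma/4$.
\end{lemma}
\begin{proof}
Fix $\bm x$, and write $P=P(w_{\bm x})$. By \eqref{eq:loss}, $P$ vanishes on the switch sets of weight zero. Thus, if $P_v>0$, no coordinate $v_i$ is false for $x^i$.

For a product set $e=R_1\times\dots\times R_T$, let $Z_e=\prod_iz'_{x^i}(R_i)$. The weight of $Z$ is $\prod_i\cost(x^i)$. The coverage of $v$ is the product of the coverages of its coordinates, so it is at least $e^{-G_v(\bm x)/2}$ whenever $P_v>0$. By Jensen's inequality, \eqref{eq:loss}, and Lemma~\ref{lem:tau},
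\[
\exp\left(-\tfrac12\langle P,G(\bm x)\rangle\right)\le\sum_vP_v\exp\left(-\tfrac12G_v(\bm x)\right)\le\sum_eZ_eP(e)\le\exp(\gamma/8)\prod_{i=1}^T\frac{\cost(x^i)}{\val(x^i)}.
\]
Take logarithms and then expectations. Lemma~\ref{lem:base} gives $\frac12\E\langle P,G\rangle\ge\gamma/4-\gamma/8$.
\end{proof}

\subsection{Lipschitz Continuity}

\begin{lemma}\label{lem:main}
On the set system of Section~\ref{sec:product}, every rule with loss $e^{\gamma/8}$ has Lipschitz constant at least $2^{k-4}e^{-4\gamma}$.
\end{lemma}
\begin{proof}
Suppose the rule is $L$-Lipschitz, and let $F(\bm x)=P(w_{\bm x})$. By \eqref{eq:lip}, \eqref{eq:flips2}, and Lemma~\ref{lem:tau},
\[
\sum_a\|F(\bm x)-F(\bm x^{\oplus a})\|_1\le8\gamma e^{4\gamma}L.
\]
The function $G$ is odd, so $\E G=0$. A bit of $x^i$ affects only the $i$th term of $G_v$. By Lemma~\ref{lem:signal}, flipping it changes that term by at most $2^{1-k}$. Lemmas~\ref{lem:cov} and~\ref{lem:correlation} give
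\[
\frac\gamma4\le\frac{2^{1-k}}4\cdot8\gamma e^{4\gamma}L.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:size}, \ref{thm:small}, and~\ref{thm:null}(ii)}

\begin{proof}[Proof of Theorems~\ref{thm:size} and~\ref{thm:null}(ii)]
Allow $\alpha=\infty$, where loss $\infty$ means only the null player axiom. Let $\alpha_0=\min\{\alpha,2^{k/64}\}$ and $T=\lceil8\delta^{-1}\ln\alpha_0\rceil$. Then $\alpha_0\le e^{\gamma/8}$ and $e^{4\gamma}\le e^{4\delta}\alpha_0^{32}\le2^{k/2+1}$. The set system has size at most
\begin{equation}\label{eq:size}
8^{kT}=\exp\bigl(O(k^2\log k\log\alpha_0)\bigr).
\end{equation}

We claim that every rule with loss $\alpha$ has Lipschitz constant $L>2^{k/64}$. Otherwise, Lemma~\ref{lem:null} shows that the rule has loss $\alpha_0$. Lemma~\ref{lem:main} then gives $L\ge2^{k/2-5}>2^{k/64}$, a contradiction.

For Theorem~\ref{thm:size}, take $k=\lfloor c_1\sqrt{\log N/(\log\alpha\,\log\log N)}\rfloor$. For a small constant $c_1>0$, the size \eqref{eq:size} is at most $N$. If this $k$ is less than $768$, the claimed bound is at most $1$ for small $c$, and a single agent in a single set suffices. For Theorem~\ref{thm:null}(ii), the size is $\exp(O(k^3\log k))$, and we take $k=\lfloor c_1(\log N/\log\log N)^{1/3}\rfloor$.
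\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $T=1$ and $k=\lfloor c_1\epsilon^{-1}/\log\epsilon^{-1}\rfloor$, with $c_1$ small enough that $\epsilon\le\delta/8$. Then $1+\epsilon\le e^{\gamma/8}$ and $n=M=\Theta(k4^k)$. Lemma~\ref{lem:main} gives $L\ge2^{k-5}=\Omega(\sqrt{n/\log n})$. Every set has at most four agents. An inner point is in four row sets, and any other point is in two row sets and one further set.
\end{proof}

\section{Set Cover Problem}\label{sec:cover}

In this section, we prove Theorem~\ref{thm:cover}. The roles of the two programs are now exchanged: a packing certifies that the algorithm's cover is correlated with a test function.

Consider an $L$-Lipschitz $\alpha$-approximation algorithm and a cube of weight vectors $w_x$. Let $\pi_e(x)$ be the probability that the algorithm chooses $e$ on input $w_x$, and let $F_e(x)=w_x(e)\pi_e(x)$. Since $F(x)$ is the expectation of the vector representing the output,
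\begin{equation}\label{eq:alg}
\|F(x)\|_1\le\alpha\nu(V,w_x),\qquad\|F(x)-F(x')\|_1\le L\|w_x-w_{x'}\|_1.
\end{equation}
Since the output is a cover, every $y\in\R_{\ge0}^V$ satisfies
\begin{equation}\label{eq:weak}
\sum_e\pi_e(x)\,y(e)\ge\|y\|_1.
\end{equation}

\subsection{Instances with Many Sets}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(i)]
As before, the set system $E=\{V\}$ handles $n\le\alpha^C$. Otherwise, use the construction of Section~\ref{sec:agents-construction}, with each $S_{x'}$ replaced by $R_{x'}$ and with the same weights \eqref{eq:weights1}. The set $R_x$ and the switch sets of weight zero cover $V$. Hence $\|F(x)\|_1\le2\kappa\alpha\le1/64$.

By Lemma~\ref{lem:sample}, we have $y_x(e)\le w_x(e)$ for every set $e$, except possibly for the sets $R_{x'}$ with $x'$ near $x$. For those sets, $y_x(e)\le4^T$. Applying \eqref{eq:weak} to $y_x$ gives
\[
\sum_{x'\text{ near }x}\pi_{R_{x'}}(x)\ge\left(\frac12-\frac1{64}\right)4^{-T}\ge4^{-T-1}.
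\]
Define $G_e(x)=(\langle x,x'\rangle/d)^2$ for $e=R_{x'}$, and $G_e(x)=0$ for switch sets. For near pairs, $G_e(x)\ge(1-2\eta)^2\ge1/2$. Thus $\langle F(x),G(x)\rangle\ge\kappa4^{-T-1}$. Each entry of $G$ has mean at most $1/d$ and changes by at most $4/d$ under a flip. Lemma~\ref{lem:cov}, \eqref{eq:flips}, and \eqref{eq:alg} give
\[
\kappa4^{-T-1}\le\frac1d+\frac{LT4^T}{d}.
\]
Hence $L+1\ge n/\alpha^{O(1)}$. As $n>\alpha^C$, this implies $L\ge n/\alpha^C$ when $C$ is large enough.
\end{proof}

\subsection{Instances of Small Size}

We use the construction of Section~\ref{sec:product} with one change: the base sets are now the row sets and the singletons $\{p\}$ of the output points. The size bound $8^{kT}$ and \eqref{eq:flips2} remain valid.

\begin{lemma}\label{lem:opt}
We have $\E\tau(w_{\bm x})\le e^{-15\gamma/16}M^T$.
\end{lemma}
\begin{proof}
Extend $z_x$ of Lemma~\ref{lem:covering} by giving each singleton $\{p\}$ the value $(1+g_x(p))/2$. This adds weight exactly $d$, and every point that is not false now has coverage at least $1$. The expected weight is at most $(1-15\delta/16)M$. The product of these vectors for $x^1,\dots,x^T$, together with the switch sets of weight zero, is a fractional cover of $V$. The lemma follows because the $x^i$ are independent.
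\end{proof}

Let $J=4T/k$. We define a new test function $G(\bm x)\in\R^E$. For a switch set, $G_e(\bm x)=1$. For a product set $e=R_1\times\dots\times R_T$ with more than $J$ singleton factors, $G_e(\bm x)=0$. For the other product sets,
\[
G_e(\bm x)=\prod_{i\colon R_i=\{p_i\}}\bigl(1+g_{x^i}(p_i)\bigr).
\]
The factors are independent, lie in $[0,2]$, and have mean $1$. Hence $\E G_e\le1$. By Lemma~\ref{lem:signal}, a flip changes $G_e$ by at most $2^{J+1-k}$.

\begin{lemma}\label{lem:cover-correlation}
We have $\E\langle F,G\rangle\ge\frac12e^{-\gamma/8}M^T$.
\end{lemma}
\begin{proof}
Take $y_x$ from Lemma~\ref{lem:packing}. Let $Y_{\bm x}(v)=\prod_iy_{x^i}(v_i)$ if at most $J$ coordinates of $v$ are output points, and let $Y_{\bm x}(v)=0$ otherwise.

We claim that $Y_{\bm x}(e)\le w_{\bm x}(e)G_e(\bm x)$ for every set $e$. For switch sets, this holds as in Lemma~\ref{lem:tau}. On a product set with more than $J$ singleton factors, $Y_{\bm x}$ vanishes. For the other product sets, multiply the inequalities $y_x(R)\le|R|$ for row sets and $y_x(p)\le1+g_x(p)$ for singletons. The claim and \eqref{eq:weak} give $\langle F(\bm x),G(\bm x)\rangle\ge\|Y_{\bm x}\|_1$.

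Let $\hat y=\E y_x$. Then $\|\hat y\|_1\ge(1-\delta/16)M\ge kd$, and the mass of $\hat y$ on output points is at most $2d$. Draw $T$ points independently from $\hat y/\|\hat y\|_1$. The expected number of output points drawn is at most $J/2$, so by Markov's inequality there are at most $J$ with probability at least $1/2$. By independence of the $x^i$,
\[
\E\|Y_{\bm x}\|_1\ge\tfrac12\|\hat y\|_1^T\ge\tfrac12e^{-\gamma/8}M^T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}(ii)]
Take $k=\lfloor c_1\sqrt{\log N/(\log\alpha\,\log\log N)}\rfloor$ and $T=\lceil\frac43\delta^{-1}\ln(4\alpha^2)\rceil$. As in \eqref{eq:size}, the size is at most $N$ for a small constant $c_1$. For large $N$, we have $k\ge768$ and $1+\ln n\le\log N\le\alpha$. Also $\gamma=\Theta(\log\alpha)$ and $\alpha^2\le e^{3\gamma/4}/4$. By \eqref{eq:gap}, \eqref{eq:alg}, and Lemma~\ref{lem:opt},
\[
\langle\E F,\E G\rangle\le\E\|F\|_1\le\alpha^2e^{-15\gamma/16}M^T\le\tfrac14e^{-\gamma/8}M^T.
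\]
Combining this with Lemmas~\ref{lem:cov} and~\ref{lem:cover-correlation}, \eqref{eq:flips2}, and \eqref{eq:alg}, we obtain
\[
\tfrac14e^{-\gamma/8}M^T\le\frac{2^{J+1-k}}4\cdot4\gamma M^TL.
\]
Since $J=4\gamma/(\delta k)=O(\log\alpha\log k)$, it follows that
\[
L\ge\frac{2^{k-J-3}e^{-\gamma/8}}{\gamma}\ge2^{k-O(\log\alpha\log k)}.
\]
The upper bound on $\alpha$ gives $\log\alpha\log k=O(c^{3/2}/c_1)\cdot k$. For sufficiently small $c$, we conclude that $L\ge2^{k/2}$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL00} Y.~Benyamini and J.~Lindenstrauss. \emph{Geometric Nonlinear Functional Analysis, Vol.~1}. American Mathematical Society, 2000.

\bibitem{Chv79} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem{DIN99} X.~Deng, T.~Ibaraki, and H.~Nagamochi. Algorithmic aspects of the core of combinatorial optimization games. \emph{Mathematics of Operations Research}, 24(3):751--766, 1999.

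\bibitem{FK93} U.~Faigle and W.~Kern. On some approximately balanced combinatorial cooperative games. \emph{Zeitschrift f\"ur Operations Research}, 38:141--152, 1993.

\bibitem{FHY26} N.~Fleming, M.~Hopkins, and Y.~Yoshida. Sensitivity and locality lower bounds via low-soundness Label Cover. arXiv:2604.02582, 2026.

\bibitem{FY26} N.~Fleming and Y.~Yoshida. Sensitivity lower bounds for approximation algorithms. In \emph{SODA}, 2026.

\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{IMM08} N.~Immorlica, M.~Mahdian, and V.~S. Mirrokni. Limitations of cross-monotonic cost-sharing schemes. \emph{ACM Transactions on Algorithms}, 4(2), 2008.

\bibitem{JM07} K.~Jain and M.~Mahdian. Cost sharing. In \emph{Algorithmic Game Theory}, chapter~15. Cambridge University Press, 2007.

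\bibitem{JL84} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemporary Mathematics}, 26:189--206, 1984.

\bibitem{KMW16} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. Local computation: Lower and upper bounds. \emph{Journal of the ACM}, 63(2), 2016.

\bibitem{KY23} S.~Kumabe and Y.~Yoshida. Lipschitz continuous algorithms for graph problems. In \emph{FOCS}, 2023.

\bibitem{KY24} S.~Kumabe and Y.~Yoshida. Lipschitz continuous allocations for optimization games. In \emph{ICALP}, 2024. arXiv:2405.11889.

\bibitem{KY25} S.~Kumabe and Y.~Yoshida. Lipschitz continuous algorithms for covering problems. In \emph{SODA}, 2025. arXiv:2307.08213.

\bibitem{LVYZ24} Q.~C. Liu, G.~Velegkas, Y.~Yoshida, and F.~Zhou. Pointwise Lipschitz continuous graph algorithms. arXiv:2405.08938, 2024.

\bibitem{Lov75} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Mathematics}, 13:383--390, 1975.

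\bibitem{NR17} A.~Naor and Y.~Rabani. On Lipschitz extension from finite subsets. \emph{Israel Journal of Mathematics}, 219, 2017. arXiv:1506.04398.

\bibitem{PY95} K.~Przes{\l}awski and D.~Yost. Lipschitz retracts, selectors, and extensions. \emph{Michigan Mathematical Journal}, 42:555--571, 1995.

\bibitem{Sha53} L.~S. Shapley. A value for $n$-person games. In \emph{Contributions to the Theory of Games II}, pages 307--317. Princeton University Press, 1953.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Process the sets one at a time. If the current vector has mass greater than $w_e$ on $e$, scale down its entries on $e$ until the mass is $w_e$. Entries never increase, so this step removes at most $\max\{0,y(e)-w_e\}$ and preserves the constraints already processed. For the last claim, apply the procedure to an optimal packing for $w'$. This gives $\tau(w)\ge\tau(w')-\|w-w'\|_1$, and the reverse inequality is symmetric.
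\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Consider the martingale differences
\[
\partial_aF=\E[F\mid x_1,\dots,x_a]-\E[F\mid x_1,\dots,x_{a-1}]=\tfrac12\E\bigl[F(x)-F(x^{\oplus a})\mid x_1,\dots,x_a\bigr],
\]
and define $\partial_aG$ in the same way. Differences with distinct indices are orthogonal, so
\[
\E\langle F,G\rangle-\langle\E F,\E G\rangle=\sum_{a=1}^D\E\langle\partial_aF,\partial_aG\rangle.
\]
We have $\|\partial_aG\|_\infty\le b/2$ and $\E\|\partial_aF\|_1\le\frac12\E\|F(x)-F(x^{\oplus a})\|_1$. H\"older's inequality completes the proof.
\end{proof}

\end{document}
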